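\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newcommand{\ms}[1]{\mathscr #1}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\renewcommand{\P}{\mathbf P}
\renewcommand{\H}{\operatorname{H}}
\newcommand{\shom}{\ms H\!om}
\newcommand{\send}{\ms E\!nd}
\newcommand{\eps}{\varepsilon}
\newcommand{\BLT}{\mathbf{BLT}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\len}{len}

\newtheorem{lem}{Lemma}
\numberwithin{lem}{subsection}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{assumption}[lem]{Assumption}

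\title{Zero-cycles and the asymptotic moduli of maximal orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the moduli spaces of stable modules of any rank over a terminal maximal order on a surface are normal local complete intersections of the expected dimension once the second Chern class is large. Unlike moduli spaces of stable sheaves, they need not become irreducible. Their components are classified by a group of zero-cycles on the order, which we compute from the ramification data. In rank one this proves the stabilization that Kulkarni and Lieblich hoped for in the moduli of blt Azumaya algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The work of Donaldson, Gieseker--Li and O'Grady \cite{Do,GL,OG} shows that moduli spaces of stable sheaves on a surface become normal and irreducible as the second Chern class grows. Lieblich, following Artin and de Jong \cite{AdJ}, carried this over to unramified Brauer classes \cite{L1}, and proved a version for certain orbisurfaces with isolated stacky points \cite{L2}. For ramified orders, Hoffmann and Stuhler constructed projective moduli spaces \cite{HS}. Their geometry has mostly been studied for special classes, such as del Pezzo and ruled orders, where the obstructions are easy to control \cite{CK,HR,Ra}. Kulkarni and Lieblich showed that the maximal orders in a terminal Brauer class are well parametrized by the stack of blt Azumaya algebras. They left its normality properties open, expecting that it can be arbitrarily bad and hoping that it stabilizes as the second Chern class varies \cite[\S5.1]{KL}.

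We prove this stabilization in characteristic zero, for every terminal division algebra and for stable modules of every rank (Theorem \ref{T:main} and Corollary \ref{C:blt}). For large second Chern class the moduli spaces are local complete intersections of the expected dimension, and the codimension of their singular loci tends to infinity. We also find all of their components. For a prime power $q$, let $b(q)$ be the number of connected components of the union of those ramification curves whose index is divisible by $q$. With the rank, the determinant and a large second Chern class fixed, a non-empty moduli space of modules has exactly
\[
\prod_{q=\ell^j}\ell^{\,b(q)-1}
\]
irreducible components. Here $q$ runs over the prime powers that divide some ramification index. Thus O'Grady's irreducibility theorem fails for orders, and the failure comes from disconnected ramification, as in the examples of Artin and Mumford \cite{AM}.

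The strategy is O'Grady's, as presented in \cite[Chapter 9]{HL}: a large family contains a sheaf that is not locally free, and taking double duals lowers the second Chern class. Ramification creates a difficulty. A simple module on a ramification curve is only a fraction of a point. Singularities of this kind can occur in codimension one in moduli, and removing one need not change the obstruction space, so the induction may make no progress. We show that if this happens often enough in succession, then the family contains a module whose singularity is a whole point, and that this point can be moved off the ramification divisor within the family.

Section \ref{S:local} contains the local estimates. In Section \ref{S:cycles} we construct the invariant that separates components, and in Section \ref{S:moduli} we introduce the moduli spaces and state the theorem. It is proved in Section \ref{S:proof}. In Section \ref{S:blt} we apply it to blt Azumaya algebras and their virtual class, and give examples with arbitrarily many components. Our argument gives no explicit threshold for the second Chern class, and it says nothing about strictly semistable modules, which occur only in rank greater than one.

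\section{Modules over terminal orders}\label{S:local}

\subsection{The local structure}

Let $k$ be algebraically closed of characteristic $0$, and let $X$ be a smooth connected projective surface over $k$ with function field $K$. Let $D$ be a central division algebra of degree $n$ over $K$, and let $A\subset D$ be a maximal order. Write $R=R_1+\dots+R_t$ for the ramification divisor. The ramification along $R_i$ is a connected cyclic cover $\widetilde R_i\to R_i$ of degree $e_i>1$.

\begin{assumption}
The class of $D$ is terminal. That is, $R$ has simple normal crossings, and at each point of $R_i\cap R_j$, after possibly exchanging $i$ and $j$, we have $e_i\mid e_j$ and both covers have ramification index $e_i$.
\end{assumption}

This can always be arranged by blowing up $X$ \cite{CI}. A \emph{module} is a coherent right $A$-module, and its \emph{rank} is the dimension of its generic stalk over $D$. It is \emph{locally free} if its completed stalks are free. The symbols $\Hom$, $\Ext$ and $\chi(-,-)$ refer to $A$-modules, and $\hom$ and $\ext$ denote dimensions.

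We use the structure theorem of Chan and Ingalls \cite[\S2]{CI}. The completion $\widehat A$ at a closed point has global dimension $2$ and is isomorphic to $M_l(\Lambda)$. Here $\Lambda$ is the ring of $m\times m$ matrices over
\[
S=k\langle\!\langle u,v\rangle\!\rangle/(vu-\zeta uv)
\]
whose entries below the diagonal lie in $uS$, and $\zeta$ is a root of unity of some order $f$. The center is $k[[u^f,v^f]]$ and $n=lmf$. The ramification indices along $u=0$ and $v=0$ are $mf$ and $f$. In particular $f=1$ away from the nodes of $R$.

There are $m$ indecomposable projective modules $P_j$, indexed by $j\in\Z/m\Z$. Their simple quotients $S_j$ all have dimension $l$ over $k$. We number them so that $P_{j+1}$ embeds in $P_j$ with quotient $k[[v]]^l$.

\begin{lem}\label{L:free}
Reflexive modules are locally free. If $F$ is locally free of rank $r$ and $T,T'$ have finite length, then $\Ext^i(F,T)=0$ for $i\ne0$, $\Ext^i(T,F)=0$ for $i\neq2$, and
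\[
\chi(F,T)=\chi(T,F)=r\dim_kT,\qquad \chi(T,T')=0 .
\]
\end{lem}

\begin{proof}
The completion of a reflexive module is projective, so it is a sum of modules $P_j$. These remain indecomposable and pairwise non-isomorphic at the generic point of $u=0$. The module is free there, since lattices over a maximal order over a dvr are determined by their rank \cite[\S18]{Re}. So the $P_j$ occur with equal multiplicities, and the completion is free.

The claims about $\Ext^i(F,T)$ follow at once. For $\Ext^i(T,F)$ we may take $F=\shom_{\ms O}(A,\ms O)$, which is locally free of rank $1$, and then $\Ext^i(T,F)=\Ext^i_{\ms O}(T,\ms O)$. Finally, $S_j$ is the cokernel of the injective endomorphism $v$ of $P_j/P_{j+1}$, so $\chi(S_j,T')=0$.
\end{proof}

Fix a rank $r$, put $N=rn$, and assume $N\geq2$. For a module $Q$ of finite length, let $w(Q)=r\dim_kQ$ be its \emph{weight}, and let $a(Q)$ be the number of points of its support outside $R$. A simple module supported outside $R$ has weight $N$.

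\begin{lem}\label{L:quot}
Let $F$ be locally free of rank $r$. The finite length quotients $Q$ of $F$ with $w(Q)=w$ and $a(Q)=a$ form a family of dimension at most $w+a$.
\end{lem}

\begin{proof}
A point of the support moves in two dimensions outside $R$ and in at most one on $R$. So it suffices to show that the quotients of weight $w>0$ supported at a fixed point depend on at most $w-1$ parameters.

A finite length $\Lambda$-module consists of nilpotent $k[v]$-modules $T_j$, $j\in\Z/m\Z$, and maps $T_j\to T_{j+1}$. The maps commute with $v$ up to fixed non-zero scalars, and their composite around the cycle is nilpotent. Fix the vector spaces $T_j$ and the Jordan types of $v$, and let $\lambda^j$ be the dual partitions. Rescaling $v$ does not change these types, and $\dim\Hom_{k[v]}(T_i,T_j)$ is the dot product $\lambda^i\cdot\lambda^j$. If we ignore the nilpotence of the composite, we obtain an irreducible variety of dimension
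\[
\sum_j(\dim T_j)^2-\tfrac12\sum_j|\lambda^j-\lambda^{j+1}|^2 .
\]
If the second sum vanishes, then the general composite is invertible. In either case the module structures have dimension at most $\dim\prod\operatorname{GL}(T_j)-1$. A surjection from $F$ adds $w$ parameters, and $\prod\operatorname{GL}(T_j)$ acts freely on the resulting pairs.
\end{proof}

\subsection{Two kinds of test modules}\label{SS:test}

Let $C\subset X$ be an integral curve. By Tsen's theorem, the residue ring of $A$ at the generic point of $C$ is $M_n(k(C))$ if $C\not\subset R$, and is $M_{n/e_i}(k(\widetilde R_i))$ if $C=R_i$. Write $\widetilde C$ for the normalization of $C$ in the first case and for $\widetilde R_i$ in the second. The simple module over the residue ring contains an $A$-stable lattice $\ms N_C$. This is a vector bundle on $\widetilde C$ of rank $n$ or $n/e_i$, and its fibers are $A$-modules.

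\begin{defn}
Let $Z_i\subset\widetilde R_i$ be the open set over which the fibers of $\ms N_{R_i}$ are simple. These fibers are the \emph{simple modules of type $i$}.
\end{defn}

If $R_i$ has the largest index among the branches through $x$, then every simple module at $x$ is of type $i$. Indeed, the fibers above $x$ have dimension $l$, so they are simple. The annihilator of $\ms N_{R_i}$ is nilpotent modulo the equation of $R_i$. Hence each primitive idempotent of $\widehat A$ acts non-trivially on one of these fibers.

Now suppose that $x$ is not a node. On an \'etale neighborhood $U$ of $x$ there is an idempotent $\eps\in A$ of reduced rank $1$. Then $\eps A\eps=\ms O_U$, and $\eps A$ is a vector bundle of rank $n$.

\begin{defn}
The modules $\eps A\otimes k(z)$, for $z\in U$, are \emph{point modules}. A \emph{test module} is a point module or a simple module.
\end{defn}

Point modules move in two-dimensional families. Outside $R$ they are the simple modules, and on $R_i$ they have length $e_i$.

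\begin{lem}\label{L:hom}
Let $Q$ be a finite length quotient of a locally free module of rank $r$, and let $T$ be a test module at $x$.
\begin{enumerate}
\item We have $w(Q)-a(Q)-\hom(T,Q)\geq\frac12(w(Q)-N^2)-1$.
\item If $T\subset Q$ is a point module, then $\hom(T,Q)\leq1+\len(Q_x/T)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q'\subset Q_x$ be the part killed by $\mathfrak m_x$. Since $T$ is cyclic and killed by $\mathfrak m_x$, we have $\hom(T,Q)\leq\dim Q'$. The subspace $\mathfrak m_xQ_x$ has codimension at most $rn^2$ and is a quotient of $(Q_x/Q')^{\oplus2}$. Therefore
\[
2\dim Q'\leq\dim Q_x+rn^2\leq w(Q_x)+N^2 .
\]
Since $a(Q)\leq1+\frac12(w(Q)-w(Q_x))$, the first claim follows.

For the second, $\Hom(T,Q)$ embeds in $Q_x\eps$. Multiplication by $\eps$ is exact, and it sends $T$ and every simple module to a space of dimension at most $1$.
\end{proof}

\section{Zero-cycles on a terminal order}\label{S:cycles}

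\subsection{Norms and the Euler form}

Since $K$ is a $C_2$ field, the reduced norm $\Nrd\colon K_1(D)\to K^\times$ is surjective, and it is injective by a theorem of Yanchevskii \cite{Ya}.

The simple module at the generic point of any curve $C$ has length $n$ over $\ms O_{X,C}$. It follows that the boundary map $K_1(D)\to\bigoplus_C\Z$ in the localization sequence \cite{Qu} is $\operatorname{div}\circ\Nrd$, so its cokernel is $\Pic(X)$. We obtain a \emph{norm}
\[
\nr\colon K_0(A)\to\Pic(X)
\]
with $\nr(A)=0$ and $\nr(T)=\sum_C\len_A(T_C)\,C$ for torsion modules $T$. The determinant of $E$ as an $\ms O_X$-module is $\det(A)^{\rk E}\otimes\nr(E)^n$. The kernel of $(\rk,\nr)$ is the subgroup $F_0\subset K_0(A)$ generated by modules of finite length.

By Lemma \ref{L:free}, the Euler form sees only the $k$-dimension of a class in $F_0$. So every class is numerically equivalent to $A\otimes y$ for some $y\in K_0(X)_\Q$. Hirzebruch--Riemann--Roch then gives a fixed $\Q$-divisor $\kappa$ such that, for $F$ and $G$ of positive rank,
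\begin{equation}\label{E:RR}
\frac{\chi(F,G)}{\rk F\,\rk G}=\frac{\chi(F,F)}{2(\rk F)^2}+\frac{\chi(G,G)}{2(\rk G)^2}+\frac{\xi^2}2-\kappa\cdot\xi,
\qquad\xi=\frac{\nr G}{\rk G}-\frac{\nr F}{\rk F}.
\end{equation}

\subsection{The class of a zero-cycle}

\begin{defn}
Let $\Gamma$ be the abelian group with generators $p,s_1,\dots,s_t$ and relations
\[
e_is_i=p,\qquad s_i=(e_j/e_i)\,s_j\quad\text{whenever $R_i$ meets $R_j$ and $e_i\mid e_j$.}
\]
Define $\deg\colon\Gamma\to\Z$ by $\deg p=n$ and $\deg s_i=n/e_i$.
\end{defn}

Let $e$ be the least common multiple of the $e_i$, with $e=1$ if $R$ is empty. Let $b(q)$ be the number of connected components of $\bigcup_{q\mid e_i}R_i$.

\begin{lem}\label{L:order}
The image of $\deg$ is $(n/e)\Z$. Its kernel has order $\prod\ell^{\,b(q)-1}$, where $q=\ell^j>1$ runs over the prime powers dividing $e$.
\end{lem}

\begin{proof}
The first claim is clear, and it shows that the kernel has order $|\Gamma/\Z p|/e$. A character of $\Gamma/\Z p$ is a collection $x_i\in\Z/e_i\Z$ with $x_i\equiv x_j\pmod{e_i}$ whenever $R_i$ meets $R_j$ and $e_i\mid e_j$. For $q=\ell^h$, the $h$th $\ell$-adic digit of $x_i$ is defined when $q\mid e_i$. The congruences say that this digit is constant on each connected component of $\bigcup_{q\mid e_i}R_i$. So there are $\prod\ell^{\,b(q)}$ characters.
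\end{proof}

\begin{prop}\label{P:cl}
There is a homomorphism $\cl\colon F_0\to\Gamma$ that sends simple modules outside $R$ to $p$ and simple modules of type $i$ to $s_i$.
\end{prop}

\begin{proof}
Let $\ms C_j$ be the category of modules with support of dimension at most $j$. The rule defines $\cl$ on $K_0(\ms C_0)$. All simple modules at a given point have the same class and the same dimension. By the relations in $\Gamma$, every fiber of $\ms N_C$ therefore has class $p$ if $C\not\subset R$, and class $s_i$ if $C=R_i$.

By localization, the kernel of $K_0(\ms C_0)\to K_0(\ms C_1)$ is generated by the cycles $\sum_z\operatorname{ord}_z(g)[\ms N_{C,z}]$ with $g\in k(\widetilde C)^\times$. Principal divisors have degree $0$, so $\cl$ kills these cycles. It thus descends to the image $I$ of $K_0(\ms C_0)$ in $K_0(\ms C_1)$.

The kernel of $I\to K_0(A)$ is the image of the subgroup of $K_1(D)$ of elements with trivial divisor. The reduced norm identifies that subgroup with $k^\times$. This group is divisible and $\Gamma$ is finitely generated, so $\cl$ vanishes on its image.
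\end{proof}

\begin{lem}\label{L:constant}
Suppose that the members of a flat family of modules over a connected $k$-scheme of finite type have isomorphic $\ms O_X$-determinants. Then any two members $E,E'$ have the same norm, and $\cl([E]-[E'])=0$.
\end{lem}

\begin{proof}
We may assume that the base is a smooth curve. Extend the family flatly over its compactification $T$. The map $z\mapsto[E_z]$ factors through $K_0(T)$, so it induces a homomorphism $\Pic^0(T)\to K_0(A)$ with divisible image. Differences of points of the original curve generate $\Pic^0(T)$. Hence the norm sends this image into the finite group $\Pic(X)[n]$, and so kills it. The image then lies in $F_0$, and $\cl$ kills it because $\Gamma$ is finitely generated.
\end{proof}

\section{Moduli}\label{S:moduli}

\subsection{Notation and statement}

Fix a very ample divisor $H$ and define the slope by $\mu(E)=\nr(E)\cdot H/\rk E$. A torsion free module $E$ is \emph{$b$-stable} if $\mu(F)<\mu(E)-b$ for every non-zero submodule $F$ of smaller rank. It is \emph{stable} if it is $0$-stable. In rank $1$ these conditions are empty.

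Fix $L\in\Pic(X)$ and a torsion free module $E_0$ of rank $r$ and norm $L$. Let $\ms T$ be the stack of torsion free modules of rank $r$ and norm $L$. By Lemma \ref{L:constant}, this is a union of connected components of a fiber of the determinant morphism to the Picard scheme, and we give it that scheme structure. For $E\in\ms T$ put
\[
c(E)=\cl([E_0]-[E])\in\Gamma,\qquad d(E)=\chi(\ms O_X)-\chi(E,E).
\]
Lemma \ref{L:free} gives $d(E)=d(E_0)+2r\deg c(E)$. Fixing $d$ is the same as fixing the Hilbert polynomial, or the second Chern class.

The Gieseker semistable modules with a given Hilbert polynomial have a projective moduli scheme, and a universal family exists \'etale locally on its stable locus (\cite[Theorem 4.7]{Si}; see \cite{HS} for $r=1$). We suppress these \'etale covers when counting dimensions. Let $M$ be the moduli scheme of stable objects of $\ms T$. Let $M(d)$ and $M_\gamma$ be the open and closed subschemes on which $d(E)=d$ and $c(E)=\gamma$. They are quasi-projective, and they are projective when $r=1$.

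\begin{thm}\label{T:main}
Fix $A$, $H$, $L$ and $r$, with $rn\geq2$.
\begin{enumerate}
\item Given $j$, for all sufficiently large $d$ the scheme $M(d)$ is a local complete intersection of pure dimension $d$, and it is smooth outside a closed subset of codimension at least $j$. The locally free modules are dense in it.
\item For all $\gamma\in\Gamma$ of sufficiently large degree, $M_\gamma$ is non-empty, normal and irreducible.
\end{enumerate}
Consequently, for large $d$ the scheme $M(d)$ is non-empty exactly when $d\equiv d(E_0)\pmod{2rn/e}$, and it then has $\prod_{q=\ell^h\mid e}\ell^{\,b(q)-1}$ irreducible components.
\end{thm}

The last sentence follows from (2) and Lemma \ref{L:order}.

\subsection{Obstructions}

Let $\Ext^i(E,E)_0$ be the kernel of the trace map to $\H^i(X,\ms O_X)$, which is split surjective. The trace of the obstruction to deforming $E$ is the obstruction to deforming its determinant. So a miniversal space for $\ms T$ at $E$ is cut out by $\ext^2(E,E)_0$ equations in a smooth germ of dimension $\ext^1(E,E)_0$; see \cite[\S4.5]{HL} and \cite[\S3]{HS}. For stable $E$ the difference of these two numbers is $d(E)$.

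Let $\omega_A=\shom_{\ms O}(A,\omega_X)$, an invertible bimodule. Serre duality for $A$ reads
\[
\Ext^2(F,G)^\vee=\Hom(G,F\otimes_A\omega_A)
\]
(see \cite{CK}). At the generic point of $R_i$ we have $\omega_A=J^{1-e_i}\otimes\omega_X$, where $J$ is the radical and $J^{e_i}=A(-R_i)$. In particular $F\otimes_A\omega_A\subset F\otimes\omega_X(R)$ for torsion free $F$. Define
\[
h(E)=\hom(E,E\otimes\omega_X(R))-h^0(\omega_X(R)).
\]
This is upper semicontinuous, and it vanishes exactly when all of these homomorphisms are scalar.

\begin{defn}
A \emph{modification} of $E$ is the kernel of a surjection from $E$ to a simple module. It is a \emph{point modification} if the simple module lies outside $R$, and is \emph{of type $i$} if the simple module is.
\end{defn}

Modifications and double duals preserve stability and the norm.

\begin{lem}\label{L:h}
If $h(E)=0$, then $\Ext^2(E,E)_0=0$. If $h(E)>0$, then a general point modification $E'$ of $E$ has $h(E')<h(E)$.
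\end{lem}

\begin{proof}
A scalar that maps $E$ into $E\otimes_A\omega_A$ has no pole along $R$, since $J^{-e_i}\not\subset J^{1-e_i}$. So $h(E)=0$ implies $\ext^2(E,E)=h^0(\omega_X)$, which is the first claim.

If $E$ is locally free at the point of modification, every map $E'\to E'\otimes\omega_X(R)$ extends to $E$. A non-scalar map does not preserve a general maximal submodule of the fiber of $E$ at a general point. This gives the second claim.
\end{proof}

\subsection{Two uniform bounds}

Write $\mu_{\max}$ and $\mu_{\min}$ for the extreme Harder--Narasimhan slopes of a module.

\begin{lem}\label{L:bound}
Given $b$, the numbers $\hom(F,G)$, $\hom(F,G\otimes\omega_X(R))$ and $\ext^2(G,F)$ are bounded over all torsion free $F,G$ of rank at most $r$ with $\mu_{\max}(G)-\mu_{\min}(F)\leq b$.
\end{lem}

\begin{proof}
The ordinary slope of a module is an increasing affine function of $\mu$. Write $A$ as a quotient of a sum of copies of $\ms O(-cH)$. An $\ms O$-semistable subsheaf $W$ of a module generates a submodule that is a quotient of a sum of copies of $W(-cH)$. Hence the ordinary Harder--Narasimhan slopes of a semistable module lie within a bounded distance of its ordinary slope. In characteristic $0$ it follows that the maximal slope of $\shom_{\ms O}(F,G)$ is bounded above. Now apply the Le Potier--Simpson estimate \cite[Corollary 3.3.8]{HL} and Serre duality.
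\end{proof}

Fix $B$ with $h(E)\leq B$ and $\ext^2(E,E)\leq B$ for all $E\in M$. Then $M(d)$ embeds locally in a smooth germ of dimension at most $d+B$.

\begin{lem}\label{L:unstable}
Fix $b\geq0$ and $j$. For large $d$, the modules $E\in\ms T$ that are not $b$-stable and satisfy $d(E)=d$ and $\mu_{\max}(E)\leq\mu(E)+b$ are parametrized by a scheme of finite type and dimension at most $d-j$.
\end{lem}

\begin{proof}
Choose an extension $0\to F\to E\to G\to0$ of non-zero torsion free modules with $\mu(F)\geq\mu(E)-b$. All Harder--Narasimhan slopes of $F$ and $G$ lie in an interval independent of $d$. For each $d$, the modules $F$ and $G$ range over bounded families \cite[Theorem 3.3.7, Lemma 1.7.9]{HL}. Cover these by finitely many miniversal families and stratify. By Lemma \ref{L:bound}, the extensions then depend on at most
\[
\ext^1(F,F)+\ext^1(G,G)+\ext^1(G,F)=d+\chi(F,G)+O(1)
\]
parameters.

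It remains to see that a lower bound for $\chi(F,G)$ gives an upper bound for $d$. Both $\chi(F,F)$ and $\chi(G,G)$ are bounded above by Lemma \ref{L:bound}, and $\xi\cdot H$ is bounded. If $\chi(F,G)$ is bounded below, then \eqref{E:RR} and the Hodge index theorem bound $\xi$, $\chi(F,F)$ and $\chi(G,G)$. They then bound $\chi(G,F)$, and hence $\chi(E,E)$.
\end{proof}

\section{Degenerations of modules}\label{S:proof}

\subsection{Large families meet the boundary}

The proposition in this subsection adapts O'Grady's argument.

\begin{lem}\label{L:rigid}
Let $C\subset X$ be a smooth very ample curve, and let $\ms E$ be a family of locally free modules over a smooth proper connected curve $T$. If the restrictions $\ms E_z|_C$ are all isomorphic and have only scalar endomorphisms, then the $\ms E_z$ are all isomorphic.
\end{lem}

\begin{proof}
Put $E=\ms E_{z_0}$. After twisting $\ms E$ by a line bundle on $T$, there is an isomorphism $E\boxtimes\ms O_T\to\ms E$ over $C\times T$ that is the identity at $z_0$. Suppose that it has been extended to $jC\times T$, still equal to the identity at $z_0$.

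The bundle $W=\send(E|_C)(-jC)$ has no sections. So the obstruction to extending once more lies in
\[
\H^1(C\times T,W\boxtimes\ms O_T)=\H^1(C,W).
\]
It vanishes because it vanishes at $z_0$. The extension is unique, and is again the identity at $z_0$.

Thus $E|_{jC}\cong\ms E_z|_{jC}$ for all $j$. For large $j$ we have $\H^1(X,\shom(E,\ms E_z)(-jC))=0$, so this isomorphism lifts to an injection $E\to\ms E_z$. The Hilbert polynomials agree, so the injection is an isomorphism.
\end{proof}

\begin{prop}\label{P:boundary}
Fix an integer $\nu\leq B$. For large $d$, every closed irreducible $V\subset M(d)$ of dimension at least $d+\nu$ contains a module that is not locally free.
\end{prop}

\begin{proof}
Suppose that all members of $V$ are locally free. Choose a smooth curve $C$ in a multiple of $|H|$, transverse to $R$ and missing its nodes, with
\begin{equation}\label{E:C}
\tfrac12\,C\cdot(C-K_X-R)>B-\nu+N^2 .
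\end{equation}
By the local structure, $A|_C$ is a hereditary order in $M_n(k(C))$. In this proof $\chi$ denotes its Euler form. The \emph{size} of an $A|_C$-module is its $\ms O_C$-rank divided by $n$.

Let $S$ and $G$ be torsion free $A|_C$-modules of sizes $s$ and $q$. The bundles $\shom(S,G)$ and $\shom(G,S)$ have rank $sq$, and the trace pairing between them is perfect outside $R$. At a point of $C\cap R$, generators of $\Hom(P_i,P_j)$ and $\Hom(P_j,P_i)$ compose to a unit or a uniformizer. So the sum of the degrees of the two bundles is at least $-sq\,C\cdot R$, and
\begin{equation}\label{E:curve}
\chi(S,G)+\chi(G,S)\geq-sq\;C\cdot(C+K_X+R).
\end{equation}

Put $b=nC\cdot H$. We first find a $b$-stable $E\in V$ and a sequence of non-zero torsion free $A|_C$-modules
\begin{equation}\label{E:seq}
0\to S\to E|_C\to G\to0\qquad\text{with}\quad\chi(G,S)\geq\chi(S,G).
\end{equation}
Take the closure of $V$ in the projective moduli scheme. By Lemma \ref{L:unstable}, a general linear section gives a complete irreducible $V_1\subset V$ consisting of $b$-stable modules, whose dimension tends to infinity with $d$.

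Suppose that no member of $V_1$ admits a sequence \eqref{E:seq}. The additive function
\[
\theta(S)=\chi(S,E|_C)-\chi(E|_C,S)
\]
does not depend on $E\in V_1$. It vanishes on $E|_C$, is negative on non-zero torsion modules, and is positive on non-zero submodules of $E|_C$ of smaller size. Considering kernels and images, we see that every non-zero map $E|_C\to E'|_C$ with $E,E'\in V_1$ is an isomorphism. So the restrictions have only scalar endomorphisms, and each isomorphism class is closed in $V_1$.

By \eqref{E:curve}, the miniversal space of $E|_C$ has dimension $1-\chi(E|_C,E|_C)$, which is bounded independently of $d$. For large $d$ there is therefore a complete curve in $V_1$ along which the restriction is constant. Its normalization carries a universal family by Tsen's theorem. This contradicts Lemma \ref{L:rigid}, so \eqref{E:seq} exists.

Let $E'$ be the kernel of $E\to G$. There are exact sequences
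\[
0\to E(-C)\to E'\to S\to0,\qquad0\to G(-C)\to E'|_C\to S\to0 .
\]
Let $Y$ be the reduced connected component through $S$ of the Quot scheme of $E'|_C$. By \eqref{E:curve} and \eqref{E:seq}, its dimension at $S$ is at least
\[
\chi(G(-C),S)=\chi(G,S)+sq\,C^2\geq\tfrac12\,sq\;C\cdot(C-K_X-R).
\]
For a quotient $S_y$ in $Y$, put $E_y=\ker(E'\to S_y)(C)$. These modules form a flat family of norm $L$ through $E$. They are stable, because $E_y\subset E(C)$ and $E$ is $b$-stable. We obtain a morphism $Y\to M(d)$.

Near $E$, the variety $V$ has codimension at most $B-\nu$ in a smooth germ. By \eqref{E:C}, its preimage $Y'\subset Y$ has dimension greater than $N^2$. If $S_y$ has torsion, then $E_y$ is not reflexive. So $S_y$ is torsion free for all $y\in Y'$.

Taking fibers at a point of $C\setminus R$ therefore maps $Y'$ to a Grassmannian of dimension $sq<N^2$, and some complete curve in $Y'$ is contracted. By the rigidity lemma, the quotients along that curve agree at the generic point of $C$. Being torsion free, they are equal, which is absurd.
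\end{proof}

\subsection{Moving a singularity off the ramification divisor}\label{SS:descent}

Let $\ms Z\subset M$ be a closed subset that contains the double duals of its members. Put $\ms Z(d)=\ms Z\cap M(d)$ and
\[
\nu=\limsup_{d\to\infty}\,(\dim\ms Z(d)-d)\leq B .
\]
In this subsection we assume $\nu>-\infty$. Thus $\dim\ms Z(d)\leq d+\nu$ for large $d$. Call an irreducible component of $\ms Z(d)$ \emph{principal} if its dimension is $d+\nu$.

\begin{prop}\label{P:descent}
For large $d$ and every principal component $V\subset\ms Z(d)$, there is a principal component $V'\subset\ms Z(d-2N)$ with the following property. Its general member is locally free, and $V$ contains all point modifications of its locally free members.
\end{prop}

The proof needs three lemmas. Let $\ms Z(d;w,a)$ be the set of $E\in\ms Z(d)$ for which $Q=E^{\vee\vee}/E$ has $w(Q)=w$ and $a(Q)=a$. Choose $w_0$ such that $\frac12(w-N^2)-1>B-\nu+N$ for all $w>w_0$.

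\begin{lem}\label{L:strata}
For large $d$ the following hold.
\begin{enumerate}
\item If $w\leq w_0$, then $\dim\ms Z(d;w,a)\leq d+\nu-(w-a)$.
\item If $w>w_0$, then $\dim\ms Z(d;w,a)+\hom(T,E^{\vee\vee}/E)<d+\nu-N$ for every $E\in\ms Z(d;w,a)$ and every test module $T$.
\end{enumerate}
\end{lem}

\begin{proof}
The double dual lies in $\ms Z(d-2w)$. So Lemma \ref{L:quot} gives
\[
\dim\ms Z(d;w,a)\leq\dim\ms Z(d-2w)+w+a .
\]
For (1), use $\dim\ms Z(d-2w)\leq d-2w+\nu$. For (2), use $\dim\ms Z(d-2w)\leq d-2w+B$ and Lemma \ref{L:hom}(1).
\end{proof}

\begin{lem}\label{L:step}
Let $d$ be large and let $V\subset\ms Z(d)$ be principal. Suppose that $E^{\vee\vee}/E$ contains a test module $T$ of weight $\tau$ for some $E\in V$. Then there is a principal component $V'\subset\ms Z(d-2\tau)$ whose general member is locally free, and such that:
\begin{enumerate}
\item if $T$ is simple of type $i$, then $V$ contains all modifications of type $i$ of the locally free members of $V'$;
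\item if $T$ is a point module, then $V$ contains all point modifications of the locally free members of $V'$.
\end{enumerate}
\end{lem}

In (2) the point module is allowed to lie on $R$.

\begin{proof}
Let $(T_z)_{z\in Z}$ be the family from Section \ref{SS:test} that contains $T$. Its base has dimension $\delta=1$ in case (1) and $\delta=2$ in case (2), and it is quasi-finite over $X$.

For $E\in V$ put $Q=E^{\vee\vee}/E$. By Lemma \ref{L:free}, the groups $\Ext^i(T_z,E)$ vanish for $i\ne1,2$, their Euler characteristic is $\tau$, and $\Ext^1(T_z,E)=\Hom(T_z,Q)$. Locally on $V\times Z$ they are computed by a map of vector bundles $K^1\to K^2$ with $\rk K^2-\rk K^1=\tau$. Consider the scheme of triples $(E,z,[\phi])$ with $0\neq\phi\in\Hom(T_z,Q)$, taken up to scalars. It is cut out by $\rk K^2$ equations in the projective bundle of lines in $K^1$. So each of its components has dimension at least
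\begin{equation}\label{E:lower}
d+\nu+\delta-1-\tau .
\end{equation}

The map $\phi$ is injective exactly when the corresponding extension is torsion free, and this is an open condition. By hypothesis, some component has a general point $(E,z,[\phi])$ with $\phi$ injective. At that point put $w=w(Q)$, $a=a(Q)$ and $\rho=\hom(T_z,Q)$, and let $x$ be the support of $T_z$. Given $E$, there are finitely many choices of $z$. Hence
\[
d+\nu+\delta-\tau\leq\dim\ms Z(d;w,a)+\rho .
\]
Since $\tau\leq N$, Lemma \ref{L:strata} shows first that $w\leq w_0$ and then that
\begin{equation}\label{E:key}
w-a\leq\tau-\delta+\rho .
\end{equation}
We claim that $Q=T_z$, and that $x\notin R$ in case (2).

In case (1) we have $T_z^{\oplus\rho}\subset Q$, so $w\geq\rho\tau+Na$. Then \eqref{E:key} gives
\[
(\rho-1)(\tau-1)+(N-1)a\leq0 .
\]
So equality holds throughout, $Q=T_z^{\oplus\rho}$, and either $\rho=1$ or $\tau=1$. As $Q$ is a quotient of $E^{\vee\vee}$, we also have $\rho\leq\hom(E^{\vee\vee},T_z)=\tau$. Hence $\rho=1$.

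In case (2) we have $\tau=N$. Put $\iota(y)=1$ for $y\notin R$ and $\iota(y)=0$ for $y\in R$. Lemma \ref{L:hom}(2) and \eqref{E:key} give
\[
\bigl(w(Q_x/T_z)-\len(Q_x/T_z)\bigr)+\bigl(1-\iota(x)\bigr)+\sum_{y}\bigl(w(Q_y)-\iota(y)\bigr)\leq0,
\]
where $y$ runs over the other points of the support of $Q$. The first two terms are non-negative and each term of the sum is positive. So $x\notin R$ and there are no other points. The first term is then $(N-1)\len(Q/T_z)$, so $Q=T_z$. This proves the claim.

The members of $V$ for which $Q$ is simple of the stated kind thus form a set of dimension at least \eqref{E:lower}. Consider the scheme of modifications of that kind of the locally free members of $\ms Z(d-2\tau)$. It is smooth over the locally free locus, with irreducible fibers of dimension $\delta+\tau-1$. Its dimension is therefore at most $(d-2\tau+\nu)+\delta+\tau-1$, which equals \eqref{E:lower}. So the preimage of $V$ contains a whole irreducible component of that dimension, and this component lies over the required $V'$.
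\end{proof}

\begin{lem}\label{L:all}
In case (1) of Lemma \ref{L:step}, $V$ contains all modifications of type $i$ of all members of $V'$.
\end{lem}

\begin{proof}
Put $d'=d-2\tau$. Let $P$ be the scheme of triples $(F,z,[\phi])$ with $F\in V'$, $z\in Z_i$ and $0\ne\phi\in\Hom(F,T_z)$. Since $V$ is closed, it suffices to show that $P$ is irreducible.

The groups $\Ext^*(F,T_z)$ lie in degrees $0$ and $1$ and have Euler characteristic $\tau$. As above, every component of $P$ has dimension at least $d'+\nu+\tau$. Over the open subset of $V'\times Z_i$ where $F$ is locally free at the support of $T_z$, the scheme $P$ is a projective bundle, hence irreducible. We show that the rest of $P$ has smaller dimension.

There, $F$ determines $z$ up to finitely many choices. Let $Q=F^{\vee\vee}/F$ have invariants $w$ and $a$. We have $\hom(F,T_z)=\tau+\rho$, where
\[
\rho=\ext^1(F,T_z)=\ext^2(Q,T_z)=\hom(T_z\otimes_A\omega_A^{-1},Q).
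\]
The module $T_z\otimes_A\omega_A^{-1}$ is simple and lies on $R$, so $\rho\leq w-a$. Both cases of Lemma \ref{L:strata} now give
\[
\dim\ms Z(d';w,a)+\tau+\rho-1\leq d'+\nu+\tau-1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:descent}]
By Lemma \ref{L:step}(2), it suffices to find $E\in V$ such that $E^{\vee\vee}/E$ contains a point module.

We construct principal components $V=V_0,V_1,V_2,\dots$ such that $V_j$ contains all modifications of some type $i_j$ of all members of $V_{j+1}$. Given $V_j$, Proposition \ref{P:boundary} provides a member $F$ that is not locally free. If $F$ is singular at a point outside $R$, then successive modifications of types $i_{j-1},\dots,i_0$ produce a member of $V$ that is still singular there, and we are done. Otherwise $F^{\vee\vee}/F$ contains a simple module of some type $i_j$, and Lemmas \ref{L:step} and \ref{L:all} produce $V_{j+1}$.

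Suppose that the construction lasts for $g=1+\sum(e_i-1)$ steps. Then some type $i$ occurs at least $e_i$ times. Choose a locally free $F\in V_g$ and a surjection from $F$ to a point module $T$ on $R_i$. The module $T$ has $e_i$ composition factors, all of type $i$. Modify $F$ successively with types $i_{g-1},\dots,i_0$. Use $e_i$ of the steps of type $i$ to run through a composition series of $T$, and perform the remaining steps at other points. The result lies in $V$, and its double dual quotient has $T$ as a direct summand.
\end{proof}

\subsection{Proof that $M(d)$ is eventually normal}

We prove Theorem \ref{T:main}(1). Let $\ms Z\subset M$ be the closed subset where $h>0$. It contains the double duals of its members, since $h(E^{\vee\vee})\geq h(E)$.

Suppose that $\nu>-\infty$. Then principal components exist for arbitrarily large $d$. Let $h(V)$ be the minimum of $h$ on $V$. In Proposition \ref{P:descent} we have $h(V')>h(V)$, by Lemma \ref{L:h}. Starting from large $d$ and applying the proposition $B$ times, we find a module with $h>B$. This is a contradiction.

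Hence $\dim\ms Z(d)-d\to-\infty$. Every component of $M(d)$ has dimension at least $d$, and $M(d)\setminus\ms Z$ is smooth of dimension $d$ by Lemma \ref{L:h}. For large $d$ it follows that $M(d)$ has pure dimension $d$, and that its singular locus has large codimension. Its local equations then form a regular sequence, so it is a local complete intersection. It is normal by Serre's criterion.

Finally, unless $M(d)$ is empty for all large $d$, we may apply Lemma \ref{L:strata} to $\ms Z=M$, with $\nu=0$. It shows that the modules that are not locally free form a set of dimension less than $d$. \qed

\subsection{Proof that $M_\gamma$ is eventually irreducible}

We first ignore stability. Given a family in $\ms T$ and a family of simple modules, each over a connected base, the scheme of modifications is proper over the product of the bases. Its fibers are projective spaces. They are non-empty because $\hom(E,T)\geq\chi(E,T)>0$. So this scheme is connected.

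Modification therefore defines operators $p,s_1,\dots,s_t$ on the set $\pi_0(\ms T)$ of connected components, and likewise on $\pi_0(M)$. They commute, since we can modify at distinct points.

\begin{prop}\label{P:merge}
If $E,E'\in\ms T$ have $c(E)=c(E')$, then $p^j[E]=p^j[E']$ in $\pi_0(\ms T)$ for some $j$.
\end{prop}

\begin{proof}
The Quot scheme of $E$ is proper. Let a simple quotient outside $R$ specialize to a general point of $R_i$. The limit has dimension $n$, so it has $e_i$ composition factors of type $i$. Similarly, let a simple quotient of type $i$ specialize to a point of $R_i\cap R_j$, where $e_i\mid e_j$. The limit has $e_j/e_i$ composition factors of type $j$.

So the operators satisfy the relations of $\Gamma$. Inverting $p$ inverts all of them, and $\Gamma$ acts on $\Pi=\varinjlim_p\pi_0(\ms T)$. The invariant $c$ induces an equivariant map $\Pi\to\Gamma$. To prove that it is injective, it suffices to show that any two modules $E,E'\in\ms T$ lie in the same orbit.

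We may replace them by their double duals and embed both in $D^r$. The divisor
\[
\sum_C\bigl(\len(E/E\cap E')_C-\len(E'/E\cap E')_C\bigr)\,C
\]
is principal, because the norms agree. Since $\Nrd$ is surjective, we can change one embedding so that this divisor is zero. We now induct on $\sum_C\len(E/E\cap E')_C$. If this sum is zero, then $E=E'$.

Otherwise choose a curve $C$ that contributes to it, and work at the generic point of $C$. Choose a maximal submodule $W\subset E_C$ containing $(E\cap E')_C$. Then choose $W_1$ with $W\subset W_1\subset W+E'_C$ and $W_1/W$ simple. Let $E_1$ be the reflexive lattice that has stalk $W_1$ at $C$ and agrees with $E$ outside $C$. It has norm $L$, and replacing $E$ by $E_1$ lowers both lengths at $C$ by one. So it suffices to compare $E$ with $E_1$.

The modules $G=E/E\cap E_1$ and $G_1=E_1/E\cap E_1$ are pure of dimension $1$, and both have the simple module at $C$ as generic stalk. Let $G_0$ be their intersection inside this stalk. It has finite colength in each. For $(\lambda:\lambda')\in\P^1$, take the preimage in $E+E_1$ of
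\[
\{(\lambda g,\lambda'g):g\in G_0\}\subset G\oplus G_1=(E+E_1)/(E\cap E_1).
\]
This is a flat family in $\ms T$. It joins a submodule of finite colength in $E$ to one in $E_1$. So $E$ and $E_1$ lie in the same orbit.
\end{proof}

\begin{cor}\label{C:merge}
Any two connected components of $M_\gamma$ have the same image under $p^j$ in $\pi_0(M_{\gamma+jp})$ for large $j$.
\end{cor}

\begin{proof}
After applying a power of $p$, we may join a member $E$ of the first component to a member $E'$ of the second by a finite chain of families in $\ms T$ over smooth connected curves. There is a dense open $U\subset X\setminus R$ on which all modules in these families are locally free. For each family, the modifications of its members at $j$ distinct points of $U$ form an irreducible family.

The function $h$ is bounded on the chain. By Lemma \ref{L:h}, for large $j$ a general such modification of any member has $h=0$. The open substack of $\ms T$ where $h=0$ is smooth. So general modifications of $E$ and $E'$ lie in a single irreducible component of it. The stable locus of that component is open, hence irreducible.
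\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(2)]
The group $\Gamma/\Z p$ is finite, so it suffices to fix $\gamma$ and treat $M_{\gamma+jp}$ for large $j$.

We first show that it is non-empty. For large $j$ the class $\gamma+jp$ is a sum of generators, so it equals $c(E)$ for a submodule $E\subset E_0$ of finite colength. The stack $\ms T$ has dimension at least $d(E)-1$ at $E$, and $\mu_{\max}\leq\mu_{\max}(E_0)$ near $E$. By Lemma \ref{L:unstable}, this neighborhood contains stable modules once $j$ is large.

By part (1), for large $j$ the scheme $M_{\gamma+jp}$ is normal, and its connected components are principal for $\ms Z=M$. Proposition \ref{P:descent} then shows that
\[
p\colon\pi_0(M_{\gamma+(j-1)p})\to\pi_0(M_{\gamma+jp})
\]
is surjective for all large $j$. These sets are finite, so Corollary \ref{C:merge} shows that they eventually have one element.
\end{proof}

\section{Blt Azumaya algebras}\label{S:blt}

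\subsection{Stabilization}

Assume $n\geq2$, and take $r=1$, $L=\ms O_X$ and $E_0=A$. Let $\pi\colon\widetilde X\to X$ be the root stack of order $e_i$ along each $R_i$. An Azumaya algebra on $\widetilde X$ is \emph{blt} if the representation attached to it at the generic point of each $R_i$ is a multiple of the regular representation. Pushforward identifies the blt algebras with generic fiber $D$ with the maximal orders in $D$ \cite[Proposition 2.2.2]{KL}.

Write $A=\pi_*\ms A_0$. Let $\bar\alpha\in\H^2(\widetilde X,\boldsymbol\mu_n)$ be the class of $\ms A_0$. On the corresponding gerbe $\ms X$ we have $\ms A_0=\send(\ms V)$, where $\ms V$ is a twisted bundle of rank $n$ with trivial determinant. Let $\mathrm{Sh}$ be the moduli space of torsion free twisted sheaves of rank $n$ with trivial determinant, and put $G=\Pic(\widetilde X)[n]$. By \cite[Proposition 6.5]{KL}, the stack $\BLT^{\bar\alpha}$ of blt algebras of class $\bar\alpha$ is the locally free locus in $[\mathrm{Sh}/G]$.

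Let $\BLT^{\bar\alpha}(d)\subset[\mathrm{Sh}(d)/G]$ be the part of expected dimension $d=-\chi(\ms A/\ms O)$. This number differs from $c_2(\pi_*\ms A)$ by a constant, since $c_1(\pi_*\ms A)$ is numerically fixed by the discriminant.

\begin{cor}\label{C:blt}
For large $d$ the following hold.
\begin{enumerate}
\item The stack $\BLT^{\bar\alpha}(d)$ is dense in $[\mathrm{Sh}(d)/G]$. Both are normal local complete intersections of pure dimension $d$, and the codimension of their singular loci tends to infinity with $d$.
\item Their irreducible components correspond to the orbits of an action of $G$ on
\[
\{\gamma\in\Gamma: d(A)+2\deg\gamma=d\}.
\]
In particular, if $n$ is prime and $R$ is connected, they are irreducible or empty.
\item The virtual class of the traceless obstruction theory on $[\mathrm{Sh}(d)/G]$ is the fundamental class.
\end{enumerate}
\end{cor}

\begin{proof}
Consider the exact functor $\Phi(\ms F)=\pi_*\shom(\ms V,\ms F)$ from twisted sheaves to $A$-modules. The blt condition says that $\ms V$ contains every twisted character of the stabilizers in codimension $1$. Hence $\Phi$ is fully faithful on locally free twisted sheaves, and this remains true \'etale locally on $X$. It sends them to reflexive modules, which are locally projective. So every locally free twisted sheaf is locally a summand of a sum of copies of $\ms V$. Thus $\ms V$ is a local generator, and $\Phi$ is an equivalence, compatible with flat families.

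Comparing $\ms F$ with $\ms V$ at points of codimension $1$ gives $\det\ms F\cong\pi^*\nr\Phi(\ms F)$. So $\mathrm{Sh}(d)$ and $M(d)$ are closed subschemes with the same points in the moduli scheme of rank $1$ modules. Both are locally cut out by $\ext^2(E,E)_0$ equations in a smooth germ of dimension $\ext^1(E,E)_0$. For large $d$, the proof of Theorem \ref{T:main}(1) shows that both are reduced, so they are equal.

Claims (1) and (2) now follow from Theorem \ref{T:main}, since $\mathrm{Sh}(d)\to[\mathrm{Sh}(d)/G]$ is a $G$-torsor. For (3), the virtual class is a cycle of top dimension. It agrees with the fundamental class on the dense open locus where $\Ext^2(E,E)_0$ vanishes.
\end{proof}

\subsection{Proof that $\BLT$ need not become irreducible}

\begin{prop}
For every $t\geq1$ there is a terminal quaternion division algebra on a rational surface such that, for large $d$, every non-empty $\BLT^{\bar\alpha}(d)$ has exactly $2^{t-1}$ connected components.
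\end{prop}

\begin{proof}
Choose $t$ smooth members of a general pencil of plane cubics. Let $X$ be the blowup of $\P^2$ at the nine base points and at one further point on each chosen cubic. The strict transforms $R_1,\dots,R_t$ are disjoint curves of genus $1$. Choose a connected \'etale double cover of each. The Artin--Mumford sequence \cite[\S3]{AM} gives a Brauer class of order $2$ with this ramification. It is terminal, and it has index $2$ by \cite{dJ}. By Lemma \ref{L:order}, the kernel of $\deg$ has order $2^{t-1}$.

It remains to see that $G=0$. A line bundle on $\widetilde X$ has the form $\pi^*L'+\sum_{i\in I}\frac12R_i$. If it is $2$-torsion, then $2L'+\sum_{i\in I}R_i=0$ in $\Pic(X)$. The exceptional curve over the extra point of the $i$th cubic meets $R_i$ once and misses the other $R_j$. So $I$ is empty, and then $L'=0$ because $\Pic(X)$ is torsion free. Corollary \ref{C:blt} completes the proof.
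\end{proof}

\end{document}
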